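\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calE}{\mathcal E}

\title{Constrained Correlation Clustering without Preclustering:\\
A Short Proof of the $(2+\varepsilon)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Xu recently obtained a randomized $(2+\varepsilon)$-approximation for
constrained correlation clustering. Before rounding a linear program, their
algorithm eliminates must-links by two reductions, computes a
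$3$-approximation, and refines it into a preclustering. We give a short,
self-contained proof of their theorem that needs none of this preparation.
We solve the bounded sub-cluster LP on the input itself and charge the rounding
error directly to the LP value, using one variance identity and two elementary
inequalities. The resulting algorithm is deterministic and runs in time
$n^{O(\varepsilon^{-2})}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance $I=(V,E^+,E^-,M,H)$ of \emph{constrained correlation clustering}
labels every pair of an $n$-element set $V$ as positive ($E^+$) or negative
($E^-$), and lists must-link pairs $M$ and cannot-link pairs $H$. A partition
of $V$ is \emph{feasible} if it separates all pairs of $H$ and no pair of $M$.
Its \emph{cost} is the number of positive pairs it separates plus the number of
negative pairs it keeps together. We assume that a feasible partition exists
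and write $\OPT(I)$ for the least cost of one. The case $M=H=\varnothing$ is
correlation clustering~\cite{BBC}.

The ratio $3$ of van Zuylen and Williamson~\cite{ZW} was lowered to just under
$16/7$ by Azizeddin et al.~\cite{AKV}. Cao and Xu~\cite[Theorem~1.1]{CX} then
gave a randomized algorithm with expected ratio $2+\varepsilon$ and running
time $(n/\varepsilon)^{O(\varepsilon^{-2})}$. Under the Unique Games
Conjecture, every constant ratio below two is NP-hard to
achieve~\cite{Adr,AKV,CX}. We give a simpler proof of the theorem of Cao and
Xu, which also removes the randomness.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
Let $0<\varepsilon\le1$. Given a feasible instance $I$ of constrained
correlation clustering on $n$ vertices, a feasible partition of cost at most
$(2+\varepsilon)\OPT(I)$ can be found deterministically in time
$n^{O(\varepsilon^{-2})}$.
\end{restatable}

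The only outside result we use is that a rational linear program can be solved
exactly in time polynomial in its encoding length~\cite{GLS}.

\paragraph{Our techniques.}
We keep the plan of~\cite{CX}: condition an LP solution on a few seeds, draw
candidate sets by independent rounding, and split the candidates by
\emph{Repulsion} until no cannot-link is violated. Independent rounding
distorts the joint inclusion probabilities, and most of the work in~\cite{CX}
goes into making this error small relative to $\OPT(I)$.

There, the error is bounded in terms of a sum of positive degrees. Such a sum
can far exceed $\OPT(I)$, for instance when the positive graph is close to a
large clique. Near-cliques are therefore located in advance and frozen. This
\emph{preclustering} takes a $3$-approximation, a trimming procedure, the
$2$-expansion lemma, and an exchange argument. It is designed for instances
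without must-links, so these are removed beforehand by a true-twin reduction
and a random blow-up of the vertices.

We instead weight the degree of each vertex by the \emph{variance} of its
inclusion. The LP objective pays for this weighted sum on every instance
(Lemma~\ref{lem:charge}), and a small change in the seed step makes it the
quantity that governs the error (Lemma~\ref{lem:drop}). Preclustering thus
becomes unnecessary. So does the removal of must-links, because each must-link
component can be rounded with a single coin.

\paragraph{Related work.}
Besides the overall plan, we take three ideas from Cao and Xu~\cite{CX}:
Repulsion with its potential analysis, the variance analysis of conditioning on
the inclusion of a seed, and the use of a signed error sum for negative pairs
and Cauchy--Schwarz for positive ones. Section~\ref{sec:round} is a streamlined
and derandomized form of their final rounding, proved here in full. The new
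argument is in Section~\ref{sec:cover}.

The bounded sub-cluster LP and the choice of a size and a pivot come from
Cohen-Addad et al.~\cite{CLLN} and N.~Cao et al.~\cite{CCLLNV}. The same papers
build a partition by repeatedly removing a sampled set, following Kleinberg and
Tardos~\cite{KT}, and~\cite{CCLLNV} notes that conditional expectations
derandomize this. Reducing correlations by revealing the values of a few
variables is the method of Barak et al.~\cite{BRS} and Raghavendra and
Tan~\cite{RT}, first applied to correlation clustering in~\cite{CLN}. Fan et
al.~\cite{FLL} refine its error analysis for pseudometric weights, still on top
of a preclustering.

Garc\'ia-Soriano and Schohn~\cite{GS} already avoided preclustering for the
unconstrained cluster LP, by approximate dual separation based on localization
and weak regularity. They use the fact that a cheap cluster is close to the
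neighborhood of its average member. Lemma~\ref{lem:charge}(i) is a fractional
form of that fact.

\section{Overview of the algorithm}\label{sec:overview}

A \emph{unit} is a connected component of the graph $(V,M)$. We assume that
$n\ge2$ and that all pairs inside a unit are positive. Indeed, relabeling such
a negative pair lowers the cost of every feasible partition by one, so a
$(2+\varepsilon)$-approximation after the relabeling was also one before. Let
$N[v]$ consist of $v$ and its positive neighbors, and put $d_v=|N[v]|$.

A \emph{feasible metric} is a symmetric array $x\in[0,1]^{V\times V}$ that
obeys the triangle inequality, vanishes on the diagonal and on $M$, and equals
one on $H$. It vanishes within every unit. Its value is
\[
 L(x)=\sum_{uv\in E^+}x_{uv}+\sum_{uv\in E^-}(1-x_{uv}).
\]

\subsection{Product covers}

\begin{definition}\label{def:cover}
A \emph{product cover} is a finite list of random sets $R_i\subseteq V$ with
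rational weights $\mu_i>0$, such that each $R_i$ is formed by including whole
units independently with listed rational probabilities, and
\[
 \sum_i\mu_i\Prob[v\in R_i]=1\qquad(v\in V).
\]
Its \emph{pair values}, and its \emph{errors} with respect to a feasible metric
$x$, are
\[
 q_{uv}=\sum_i\mu_i\Prob[u,v\in R_i]\in[0,1],\qquad
 \delta_{uv}=q_{uv}-(1-x_{uv}).
\]
\end{definition}

The sets $R_i$ may contain cannot-links. The algorithm first finds a metric and
a product cover that nearly agree, and then rounds the two together.

\begin{restatable}{theorem}{coverresult}\label{thm:cover}
For every integer $r\ge1$, one can compute deterministically in time $n^{O(r)}$
a feasible metric $x$ with $L(x)\le\OPT(I)$ and a product cover with
\[
 \sum_{uv\in E^+}|\delta_{uv}|\le\frac{2L(x)}{\sqrt r}
 \qquad\text{and}\qquad
 \sum_{uv\in E^-}\delta_{uv}\le\frac{2L(x)}{\sqrt r}.
\]
\end{restatable}

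\begin{restatable}{theorem}{roundresult}\label{thm:round}
From a feasible metric $x$ and a product cover, one can compute
deterministically in polynomial time a feasible partition of cost at most
\[
 2L(x)+4\sum_{uv\in E^+}|\delta_{uv}|+\sum_{uv\in E^-}\delta_{uv}.
\]
\end{restatable}

\subsection{The bounded sub-cluster LP}

A \emph{pattern} is a triple $\sigma=(s,P,Q)$ with $s\in\{1,\dots,n\}$ and
$P,Q\subseteq V$, not necessarily disjoint. Its \emph{size} is $s$ and its
\emph{order} is $|P|+|Q|$. The variable $y(\sigma)$ stands for the number of
clusters that have $s$ vertices, contain $P$, and avoid $Q$. For $T\subseteq V$
and $v\in V$, write
\[
 \sigma+T=(s,P\cup T,Q),\qquad \sigma+v=\sigma+\{v\},\qquad
 \sigma-v=(s,P,Q\cup\{v\}),
\]
and abbreviate $y_{s,T}=y(s,T,\varnothing)$.

\begin{definition}\label{def:lp}
The LP with parameter $r\ge1$ has a variable $y(\sigma)\ge0$ for each pattern
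of order at most $r+2$. Put $x_{uv}=1-\sum_s y_{s,\{u,v\}}$. The LP minimizes
$L(x)$ subject to $x=0$ on $M$, $x=1$ on $H$, and
\begin{align}
 \textstyle\sum_s y_{s,\{v\}}&=1,\label{lp:cover}\\
 y(\sigma+v)+y(\sigma-v)&=y(\sigma),\label{lp:split}\\
 \textstyle\sum_{u\in V}y(\sigma+u)&=s\,y(\sigma),\label{lp:size}
\end{align}
for all $v\in V$ and all patterns $\sigma=(s,P,Q)$ of order at most $r+1$.
\end{definition}

The cluster counts of any feasible partition satisfy these constraints, and the
LP has size $n^{O(r)}$. Fix an optimal solution, found in time $n^{O(r)}$, and
put $L=L(x)\le\OPT(I)$.

\paragraph{Organization.}
Section~\ref{sec:cover} derives Theorem~\ref{thm:cover} from this solution.
Section~\ref{sec:round} proves Theorem~\ref{thm:round} and then
Theorem~\ref{thm:main}.

\section{From the LP to a product cover}\label{sec:cover}

\subsection{Conditioning on seeds}

By~\eqref{lp:split}, the solution is \emph{monotone}: enlarging $P$ or $Q$ does
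not increase $y(s,P,Q)$. By~\eqref{lp:cover} and~\eqref{lp:split}, we have
$x_{uv}=\sum_s y(s,\{u\},\{v\})$. Summing
\[
 y(s,\{u\},\{w\})=y(s,\{u\},\{v,w\})+y(s,\{u,v\},\{w\})
 \le y(s,\{u\},\{v\})+y(s,\{v\},\{w\})
\]
over $s$ gives $x_{uw}\le x_{uv}+x_{vw}$. Hence $x$ is a feasible metric.

For a pattern $\sigma$ of size $s$ with $y(\sigma)>0$, define the conditional
values, variances, and covariances
\[
 z_T=\frac{y(\sigma+T)}{y(\sigma)}\in[0,1],\qquad
 \gamma_v=z_v(1-z_v),\qquad c_{uv}=z_{uv}-z_uz_v,
\]
whenever the LP has the variables involved. Here $z_v=z_{\{v\}}$ and
$z_{uv}=z_{\{u,v\}}$, and $u=v$ is allowed. These quantities and $s$ are
functions of $\sigma$, which we usually suppress. If $\sigma$ has order at most
$r$, then:
\begin{enumerate}[(a)]
\item $\sum_v z_v=s$ and $\sum_u c_{uv}=sz_v-sz_v=0$, by~\eqref{lp:size}.
\item If $\gamma_v=0$, then $c_{uv}=0$ for all $u$. Indeed, $y(\sigma+v)=0$ or
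 $y(\sigma-v)=0$, and monotonicity gives $z_{uv}=0$ or $z_{uv}=z_u$,
 respectively.
\item If $u,v$ lie in one unit, then $z_u=z_v$. Indeed,
 $y(\sigma+u-v)\le x_{uv}=0$ gives $z_u=z_{uv}$, and likewise $z_v=z_{uv}$.
\end{enumerate}

A \emph{seed step} from such a pattern picks a vertex $v$ with probability
$z_v/s$ and tosses a fair coin.
\begin{itemize}
\item On heads, it \emph{includes} $v$: it moves to $\sigma+v$.
\item On tails, it \emph{reveals} $v$: it moves to $\sigma+v$ with probability
 $z_v$, and to $\sigma-v$ otherwise.
\end{itemize}
The first move is the one used in~\cite{CX}, and the second is the conditioning
of~\cite{BRS,RT}. The new pattern $\sigma'$ has size $s$ and satisfies
$y(\sigma')>0$. We mark its values with primes. Mixing the two moves produces
the denominator $\gamma_v$ in the next lemma. Terms with $\gamma_v=0$ are
omitted from such sums throughout.

\begin{lemma}[Variance drop]\label{lem:drop}
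Take a seed step from a pattern $\sigma$ of order $j\le r$. Then
$\E[z'_T]=z_T$ whenever $j+|T|\le r+1$, and for every vertex $u$,
\[
 \gamma_u-\E[\gamma'_u]=\frac1{2s}\sum_{v}\frac{c_{uv}^2}{\gamma_v}.
\]
\end{lemma}
\begin{proof}
Given heads, the mean of $z'_T$ is $\sum_v y(\sigma+T+v)/(s\,y(\sigma))$. Given
tails and $v$, it is $\bigl(y(\sigma+T+v)+y(\sigma+T-v)\bigr)/y(\sigma)$.
(Terms of probability-zero moves vanish by monotonicity.) Both means equal
$z_T$, by~\eqref{lp:size} and~\eqref{lp:split}.

In particular $\E[z'_u]=z_u$, so
$\gamma_u-\E[\gamma'_u]=\E[(z'_u-z_u)^2]$. Moving to $\sigma+v$ changes $z_u$
by $c_{uv}/z_v$, and moving to $\sigma-v$ changes it by $-c_{uv}/(1-z_v)$.
By~(b), seeds with $\gamma_v=0$ change nothing. Therefore
\[
 \E[(z'_u-z_u)^2]
 =\sum_v\frac{z_v}{s}\left(\frac{1+z_v}{2}\cdot\frac{c_{uv}^2}{z_v^2}
   +\frac{1-z_v}{2}\cdot\frac{c_{uv}^2}{(1-z_v)^2}\right)
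 =\frac1{2s}\sum_v\frac{c_{uv}^2}{z_v(1-z_v)}.\qedhere
\]
\end{proof}

We now put weights on patterns. For every size $s$ and \emph{pivot} $p\in V$,
let $\mu_0(s,\{p\},\varnothing)=y_{s,\{p\}}/s$, and let $\mu_0$ vanish
elsewhere. For $0\le k<r$, pass the weights through one seed step:
\[
 \mu_{k+1}(\sigma')=\sum_\sigma\mu_k(\sigma)\,
 \Prob[\text{the step from $\sigma$ moves to $\sigma'$}].
\]
A pattern with $\mu_k(\sigma)>0$ has $y(\sigma)>0$ and order at most $k+1$.
Write $\langle f\rangle_k=\sum_\sigma\mu_k(\sigma)f(\sigma)$, the sum being
over these patterns. For $0\le k<r$, every $s$, and $1\le|T|\le2$, we have
\begin{equation}\label{eq:invariant}
 \sum_{\sigma\text{ of size }s}\mu_k(\sigma)\,z_T(\sigma)=y_{s,T}.
\end{equation}
Indeed, for $k=0$ the left side is $\sum_p y_{s,T\cup\{p\}}/s=y_{s,T}$
by~\eqref{lp:size}, and Lemma~\ref{lem:drop} shows that each of the first $r-1$
steps preserves it. Summing~\eqref{eq:invariant} over $s$ yields
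\begin{equation}\label{eq:marginals}
 \langle z_v\rangle_k=1,\qquad\langle z_{uv}\rangle_k=1-x_{uv}
 \qquad(0\le k<r).
\end{equation}

\subsection{Charging the error to the LP}

Define
\[
 \Gamma_k=\Bigl\langle s\sum_u\gamma_u\Bigr\rangle_k\quad(0\le k\le r),
 \qquad
 \calE_k=\Bigl\langle\sum_{u,v\in V}\frac{c_{uv}^2}{\gamma_v}\Bigr\rangle_k
 \quad(0\le k<r).
\]
Both are nonnegative, and Lemma~\ref{lem:drop} gives
\begin{equation}\label{eq:telescope}
 \Gamma_k-\Gamma_{k+1}=\calE_k/2.
\end{equation}

The next lemma takes the place of preclustering. It rests on two observations.
If the LP is undecided whether $u$ joins the pivot, then it pays for this pair,
whatever its sign. And a vertex $v$ in a cluster of size $s$ is separated from
at least $d_v-s$ positive neighbors.

\begin{lemma}[The LP pays for variance]\label{lem:charge}
We have
\[
 \textup{(i)}\quad\Gamma_0\le2L,\qquad\qquad
 \textup{(ii)}\quad\Bigl\langle\sum_v d_v\gamma_v\Bigr\rangle_k\le4L
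 \quad(0\le k<r).
\]
\end{lemma}
\begin{proof}
(i) At the pattern $(s,\{p\},\varnothing)$, use $\gamma_u\le1-z_u$ for
$u\in N[p]$ and $\gamma_u\le z_u$ for $u\notin N[p]$. This gives
\begin{align*}
 \Gamma_0
 &\le\sum_p\sum_s\Bigl(\sum_{u\in N[p]}\bigl(y_{s,\{p\}}-y_{s,\{p,u\}}\bigr)
      +\sum_{u\notin N[p]}y_{s,\{p,u\}}\Bigr)\\
 &=\sum_p\Bigl(\sum_{u\in N[p]}x_{pu}+\sum_{u\notin N[p]}(1-x_{pu})\Bigr)=2L.
\end{align*}

(ii) Write $t^+=\max\{t,0\}$. Since $0\le\gamma_v\le z_v$, we have
$d_v\gamma_v\le s\gamma_v+(d_v-s)^+z_v$. By~\eqref{eq:invariant},
\[
 \Bigl\langle\sum_v d_v\gamma_v\Bigr\rangle_k
 \le\Gamma_k+\sum_v\sum_s(d_v-s)^+y_{s,\{v\}}.
\]
Here $\Gamma_k\le\Gamma_0\le2L$ by~\eqref{eq:telescope} and~(i). For the double
sum, \eqref{lp:size} gives
\[
 (d_v-s)\,y_{s,\{v\}}=d_v\,y_{s,\{v\}}-\sum_{u\in V}y_{s,\{u,v\}}
 \le\sum_{u\in N[v]}\bigl(y_{s,\{v\}}-y_{s,\{u,v\}}\bigr).
\]
The right side is nonnegative, so it also bounds $(d_v-s)^+y_{s,\{v\}}$. Its
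sum over $s$ and $v$ is $\sum_v\sum_{u\in N[v]}x_{uv}\le2L$.
\end{proof}

\coverresult*
\begin{proof}
By~\eqref{eq:telescope} and Lemma~\ref{lem:charge}(i), we have
$\sum_{k<r}\calE_k\le2\Gamma_0\le4L$. Fix $k<r$ with $\calE_k\le4L/r$. For each
pattern $\sigma$ with $\mu_k(\sigma)>0$, let $R_\sigma$ include each unit
independently, with probability the value $z_v$ that its vertices share by~(c).
Give $R_\sigma$ the weight $\mu_k(\sigma)$. By~\eqref{eq:marginals}, this is a
product cover.

If $u,v$ lie in one unit, then $q_{uv}=1$ and $\delta_{uv}=0$. Otherwise
$q_{uv}=\langle z_uz_v\rangle_k$, and~\eqref{eq:marginals} gives
$\delta_{uv}=-\langle c_{uv}\rangle_k$. Apply Cauchy--Schwarz over all triples
$(\sigma,v,u)$ with $u\in N[v]$ and $\gamma_v>0$. By~(b) and
Lemma~\ref{lem:charge}(ii),
\[
 D:=\Bigl\langle\sum_v\sum_{u\in N[v]}|c_{uv}|\Bigr\rangle_k
 \le\Bigl\langle\sum_v d_v\gamma_v\Bigr\rangle_k^{1/2}\,\calE_k^{1/2}
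 \le\frac{4L}{\sqrt r}.
\]
Each positive pair occurs twice in $D$, so
$\sum_{uv\in E^+}|\delta_{uv}|\le D/2$. Each negative pair joins two different
units, and $\sum_u c_{uv}=0$ by~(a). Hence
\[
 2\sum_{uv\in E^-}\delta_{uv}
 =-\Bigl\langle\sum_v\sum_{u\notin N[v]}c_{uv}\Bigr\rangle_k
 =\Bigl\langle\sum_v\sum_{u\in N[v]}c_{uv}\Bigr\rangle_k\le D.
\]

No sampling is needed to compute the cover. There are $n^2$ initial patterns
and at most $2n$ moves from each pattern. We obtain all weights $\mu_k$ and
values $\calE_k$ exactly by listing the $n^{O(r)}$ sequences of at most $r$
moves. All numbers involved are rationals with $n^{O(r)}$ bits.
\end{proof}

\section{Repulsion and the clustering cost}\label{sec:round}

Fix a feasible metric $x$ and a product cover. Let $a_{uv}$ be $1$ for a
positive pair and $0$ for a negative pair. Define the potential
\[
 \phi_{uv}=\begin{cases}\max\{0,\,6x_{uv}-2\},&uv\in E^+,\\
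                        1,&uv\in E^-,\end{cases}
 \qquad\Phi(S)=\sum_{uv\in\binom S2}\phi_{uv}.
\]
The line $6x-2$ is the tangent at $x=1/2$ to the function $2x^2/(1-x)$ used
in~\cite{CX}.

\subsection{Splitting a candidate}

\begin{lemma}[Repulsion, after Cao and Xu~\cite{CX}]\label{lem:repulsion}
Let $S$ be a nonempty union of units. In polynomial time, one can partition $S$
into unions of units without cannot-links, so that the pairs inside $S$ cost at
most $\Phi(S)$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. If no pair in $S$ has distance one, output $S$. It
contains no cannot-link, and its cost is its number of negative pairs, which is
at most $\Phi(S)$.

Otherwise, put $h_{uv}=a_{uv}-\phi_{uv}$. This is $-1$ for a negative pair and
$\min\{1,\,3-6x_{uv}\}$ for a positive pair. Consequently,
\begin{equation}\label{eq:h}
 h_{uw}\le0\ \text{ if }x_{uw}=1,\qquad
 h_{uv}+h_{uw}\le0\ \text{ if }x_{uv}+x_{uw}\ge1.
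\end{equation}
For $v\in S$, the ball $A_v=\{u\in S:x_{uv}<1\}$ contains $v$ and is a union of
units, by the triangle inequality. Let
$\Delta_v=\sum_{u\in A_v,\,w\in S\setminus A_v}h_{uw}$. Then
$\sum_{v\in S}\Delta_v$ is the sum of $h_{uw}$ over the ordered triples
$(v,u,w)$ in $S$ with $x_{uv}<1=x_{vw}$. Triples with $x_{uw}=1$ contribute at
most zero. Exchanging $v$ and $w$ matches the other triples in pairs, and each
pair contributes $h_{uw}+h_{uv}\le0$ by~\eqref{eq:h}, as
$x_{uv}+x_{uw}\ge x_{vw}=1$. Thus $\sum_v\Delta_v\le0$.

Balls equal to $S$ have $\Delta_v=0$, and not every ball equals $S$. So some
ball $A_v\ne S$ has $\Delta_v\le0$. Recurse on $A_v$ and $S\setminus A_v$. The
total cost is at most
\[
 \Phi(A_v)+\Phi(S\setminus A_v)+\sum_{u\in A_v,\,w\in S\setminus A_v}a_{uw}
 =\Phi(S)+\Delta_v\le\Phi(S).
\]
The recursion makes fewer than $|S|$ splits.
\end{proof}

\subsection{Choosing the candidates}

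Give each pair the budget
\[
 g_{uv}=\frac{\phi_{uv}q_{uv}+2a_{uv}(1-q_{uv})}{2-q_{uv}}.
\]

\begin{lemma}\label{lem:greedy}
A feasible partition of cost at most $\sum_{uv\in\binom V2}g_{uv}$ can be found
deterministically in polynomial time.
\end{lemma}
\begin{proof}
Let $W\ne\varnothing$ be the union of the units not yet clustered. For
$C\subseteq W$, put
\[
 \Psi(C)=\sum_{uv\in\binom C2}(\phi_{uv}-g_{uv})
        +\sum_{u\in C,\,v\in W\setminus C}(a_{uv}-g_{uv}).
\]
It suffices to find a nonempty union of units $C\subseteq W$ with
$\Psi(C)\le0$. We then split $C$ by Lemma~\ref{lem:repulsion} and continue with
$W\setminus C$. The pairs of $W$ that meet $C$ together cost no more than their
budgets, and they never occur again.

For a pair $uv$ in $W$, the cover has weight $q_{uv}$ on sets containing both
endpoints, and weight $2(1-q_{uv})$ on sets containing exactly one. By the
definition of $g$,
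\[
 \sum_i\mu_i\,\E[\Psi(R_i\cap W)]
 =\sum_{uv\in\binom W2}
  \bigl((\phi_{uv}-g_{uv})q_{uv}+2(a_{uv}-g_{uv})(1-q_{uv})\bigr)=0.
\]
Order the units of $W$, and let $F_{ij}$ be the event that the first of them to
lie in $R_i$ is the $j$th. Some of these events have positive probability,
because $W$ is covered. Since $\Psi(\varnothing)=0$, one such event satisfies
$\E[\Psi(R_i\cap W)\mid F_{ij}]\le0$. Given $F_{ij}$, the later units are still
independent. Decide them one at a time, never letting the conditional
expectation increase. Each such expectation is a sum of $O(n^2)$ explicit
terms. The final set $C$ contains the $j$th unit and has $\Psi(C)\le0$.
\end{proof}

\roundresult*
\begin{proof}
We bound each budget in Lemma~\ref{lem:greedy}, dropping the subscript $uv$. A
negative pair has $g=q/(2-q)\le q=(1-x)+\delta$. A positive pair has
$0\le\phi\le4$, and $(1-x)\phi\le2x^2$ because
$2x^2-(1-x)(6x-2)=2(2x-1)^2$. Substituting $q=1-x+\delta$, we get
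\begin{align*}
 (2-q)g&=(1-x)\phi+2x+(\phi-2)\delta\\
 &\le2x(1+x)+(\phi-2)\delta
 =2x(2-q)+(\phi-2+2x)\delta.
\end{align*}
As $|\phi-2+2x|\le4$ and $2-q\ge1$, it follows that $g\le2x+4|\delta|$. Summing
over all pairs proves the theorem.
\end{proof}

\subsection{Proof of the main theorem}

\mainresult*
\begin{proof}
Take $r=\lceil100/\varepsilon^2\rceil$ in Theorem~\ref{thm:cover}, and apply
Theorem~\ref{thm:round} to the output. In time $n^{O(r)}$, we obtain a feasible
partition of cost at most
\[
 2L(x)+4\cdot\frac{2L(x)}{\sqrt r}+\frac{2L(x)}{\sqrt r}
 =\Bigl(2+\frac{10}{\sqrt r}\Bigr)L(x)\le(2+\varepsilon)\OPT(I).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof compares the partition only with the LP value, so the LP of
Definition~\ref{def:lp} has integrality gap at most $2+10/\sqrt r$.

Theorem~\ref{thm:cover} is also of use when $M=H=\varnothing$. Giving each
nonempty set $C$ the weight $\sum_i\mu_i\Prob[R_i=C]$ turns the product cover
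into a feasible solution of the cluster LP, of value at most $(1+4/\sqrt r)L$.
Every solution of the cluster LP induces a solution of
Definition~\ref{def:lp} with the same value. Section~\ref{sec:cover} therefore
reproves that the cluster LP can be approximated within $1+\varepsilon$ in
polynomial time~\cite{CCLLNV,GS}, although the solution is given as a mixture
of product distributions and not as a list of sets.

Our argument still needs $r$ to grow as $\varepsilon$ decreases. It does not
settle whether the ratio two itself can be attained in polynomial time.

\end{document}
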